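\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,mathtools,booktabs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Completion of nets of small deficiency]{Nonexistence of Eighteen
Mutually Orthogonal Latin Squares of Order $22$: Completion of Nets of
Small Deficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05B15; Secondary 05E30, 51E14, 05C50}
\keywords{mutually orthogonal Latin squares, net, affine plane,
strongly regular graph, Gram matrix, clique cover}

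\begin{document}
\begin{abstract}
We prove that a net of order $n$ and deficiency $3$ extends to an affine
plane if $n\ge22$, and that one of deficiency $4$ extends if $n\ge66$.
This lowers the thresholds $24$ and $82$ obtained by Bruck in 1963.
It follows that there are at most $17$ mutually orthogonal Latin squares
of order $22$. The upper bounds for the orders $66$, $69$, $70$, $77$
and $78$ also decrease. For deficiency $4\le d\le14$ the same proof gives
completion when $n\ge2d^3-4d^2+2$. An exchange argument covers each local
graph of the noncollinearity graph by few cliques. A local Gram matrix
limits their overlaps, and an edge count makes them large enough to be
the lines of a geometry. In deficiency $3$ the exchange argument is
supplemented by a Gram-matrix obstruction to pentagons. The proof uses
neither a computer search nor a classification theorem.
\end{abstract}
\maketitle

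\section{Introduction}\label{sec:introduction}

A net of order $n$ and degree $r$ consists of $n^2$ points and $r$
partitions of them into lines of size $n$, such that lines from different
partitions meet in exactly one point. Its deficiency is $d=n+1-r$.
Such a net is equivalent to $r-2$ mutually orthogonal Latin squares of
order $n$, and a net of deficiency zero is an affine plane. Joining the
noncollinear pairs of a net of deficiency $d$ gives a strongly regular
graph with parameters
\begin{equation}\label{eq:parameters}
\bigl(n^2,\ d(n-1),\ n-2+(d-1)(d-2),\ d(d-1)\bigr).
\end{equation}
The net extends to an affine plane exactly when this graph is the
collinearity graph of a net of degree~$d$; see \cite{Bruck1963}.

\begin{theorem}\label{thm:main}
Suppose that $d=3$ and $n\ge22$, or that $4\le d\le14$ and
$n\ge2d^3-4d^2+2$. Then every strongly regular graph with
parameters~\eqref{eq:parameters} is the collinearity graph of a net of
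order $n$ and degree $d$. In particular, every net of order $n$ and
deficiency $d$ extends to an affine plane.
\end{theorem}

Write $N(n)$ for the largest number of mutually orthogonal Latin squares
of order $n$. If the theorem applies to $(n,d)$ and there is no plane of
order $n$, then $N(n)\le n-d-2$. By the Bruck--Ryser theorem
\cite{BruckRyser1949}, there is no plane when $n\equiv1,2\pmod4$ and $n$
is not a sum of two squares. The cases $d=3$ and $d=4$ therefore give the
following bounds, each one less than the bound supplied by the classical
completion theorems \cite{Shrikhande1961,Bruck1963}.

\begin{corollary}\label{cor:mols}
One has $N(22)\le17$, and
\[
N(66)\le60,\quad N(69)\le63,\quad N(70)\le64,\quad
N(77)\le71,\quad N(78)\le72.
\]
\end{corollary}

\begin{remark}\label{rem:sharp}
We do not determine the exact thresholds. For $d=3$ the statement about
graphs fails at $n=16$: the folded halved $10$-cube has parameters
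$(256,45,16,6)$, and it has no $16$-clique because its local graph is the
triangular graph $T(10)$. Thus the least order from which that statement
always holds lies between $17$ and~$22$.
\end{remark}

\subsection*{The route of the proof}
Fix a vertex and let $\alpha$ be the independence number of the graph on
its neighbours. Bruck's argument needs a counting inequality to give
$\alpha\le d$. We allow larger values of $\alpha$, construct lines in
spite of them, and exclude them afterwards. For $d\ge4$ the steps are
\[
\begin{gathered}
\text{maximum coclique}\ \Longrightarrow\
\text{cover of the local graph by $\alpha$ cliques}\\
\Longrightarrow\ \text{small overlaps}\ \Longrightarrow\
\text{large cliques}\\
\Longrightarrow\ \text{partial linear space}\ \Longrightarrow\ \alpha=d.
\end{gathered}
\]
For $d=3$ the cliques supplied by a coclique of size $4$ are too small for
the first implication. In that case the cover comes from
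\[
\begin{gathered}
\text{local Gram matrix}\ \Longrightarrow\
\text{no odd cycle in an auxiliary graph}\\
\Longrightarrow\ \text{cover of the local graph by four cliques}.
\end{gathered}
\]

\subsection*{Earlier results and scope}
Shrikhande \cite{Shrikhande1961} proved completion for $d=2$ and $n>4$.
Bruck \cite{Bruck1963} proved it for $n>p(d-1)$, where
$p(x)=\frac12x^4+x^3+x^2+\frac32x$. This reads $n\ge24$ for $d=3$ and
$n\ge82$ for $d=4$. Metsch \cite{Metsch1991} obtained the cubic condition
$3n>8d^3-18d^2+8d+4$, together with a residue-dependent refinement.
Koolen, Lv, Markowsky and Park \cite{KLMP2025} proved a bound of the same
kind for general strongly regular graphs. Recently Alderson
\cite{Alderson2026} proved the conclusion of Theorem~\ref{thm:main} for
all $d\ge3$ under the condition
\begin{equation}\label{eq:alderson}
n\ge d^3+\sqrt2\,d^{5/2}+\tfrac{11}{4}\,d^{9/4}.
\end{equation}
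He also gives a second bound, sharper for $d\le12$, which improves on
Metsch's from $d=5$ onwards. To our knowledge, Bruck's thresholds for
$d=3$ and $d=4$ had not been lowered. These two cases are the main
contribution here.

Our threshold is smaller than~\eqref{eq:alderson} for every $d\le14$.
For $d\ge15$ the bound~\eqref{eq:alderson} is smaller than
$2d^3-4d^2+2$, which is why the theorem stops at $14$. We have not
compared our values with Alderson's second bound, and we make no claim of
priority for $5\le d\le12$.

The claw inequality and the use of large cliques as lines are due to Bruck
and Bose \cite{Bruck1963,Bose1963}. Metsch \cite{Metsch1991} used the
cliques attached to cocliques with more than $d$ vertices. In the notation
of Section~\ref{sec:local}, his construction of lines requires
$\ell>(2s-1)c$ when $s$ bounds the local independence number. The cover
in Section~\ref{sec:cover} requires only $\ell>(s+1)c$.
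Gram representations of strongly regular graphs are standard
\cite{BrouwerVanMaldeghem2022}. The smallest eigenvalue has been used to
restrict large cliques and their intersections by Greaves, Koolen and Park
\cite{GreavesKoolenPark2021} and by Koolen and Gebremichel
\cite{KoolenGebremichel2022}. In Section~\ref{sec:three}, the count on a
shortest odd cycle is that of Andr\'asfai, Erd\H{o}s and S\'os
\cite{AES1974}, and the count on an eight-vertex subgraph follows
H\"aggkvist \cite{Haggkvist1982}. The final rank argument appears in
\cite{KLMP2025}. We prove all the versions that we need.

\section{The local Gram matrix}\label{sec:local}

Let $\Gamma$ have parameters~\eqref{eq:parameters}, with $(n,d)$ as in
Theorem~\ref{thm:main}. Put
\[
k=d(n-1),\qquad \beta=(d-1)(d-2),\qquad
\ell=n-1+\beta,\qquad c=d^2-d-1.
\]
The graph is connected, and its adjacency matrix $A$ satisfies
\begin{equation}\label{eq:srg}
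(A+dI)^2=n(A+dI)+d(d-1)J.
\end{equation}
Its eigenvalues on $\one^\perp$ are therefore $n-d$ and $-d$. In
particular, $A+dI$ is the Gram matrix of real vectors $g_y$ indexed by the
vertices. For a vertex set $S$, write $g_S=\sum_{y\in S}g_y$. The first
lemma is classical.

\begin{lemma}\label{lem:net}
A clique of $\Gamma$ has at most $n$ vertices. If a family of
$n$-cliques contains each edge exactly once, then it is the set of lines
of a net of order $n$ and degree~$d$.
\end{lemma}
\begin{proof}
Let $K$ be a clique of size $q$. Splitting $\one_K$ along $\one$ and
$\one^\perp$ gives
\[
q(q-1)\le(n-d)q+(d-1)q^2/n,
\]
that is, $(q-n)(n-d+1)\le0$. When $q=n$, equality gives
$A\one_K=(n-d)\one_K+(d-1)\one$. Every vertex outside $K$ then has $d-1$
neighbours in~$K$.

Now consider a family as in the statement. Each vertex lies in
$k/(n-1)=d$ of its members. If $K$ is a member and $y\notin K$, exactly
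$d-1$ of the members through $y$ meet $K$, so exactly one misses it.
Being equal or disjoint is thus an equivalence relation. It has $d$
classes, and each class partitions the vertex set.
\end{proof}

Fix a vertex $x$ and let $\Delta$ be the graph induced on its neighbours.
We identify $\Delta$ with its vertex set, and write $\Delta[y]$ for the
closed neighbourhood of $y$ in $\Delta$. Then $|\Delta|=k$ and
$|\Delta[y]|=\ell$. Two distinct nonadjacent vertices of $\Delta$ have at
most $c$ common neighbours in $\Delta$, since $x$ is one of their $c+1$
common neighbours in $\Gamma$.

A vertex outside a maximal clique of $\Delta$ has a non-neighbour in that
clique, and hence at most $c$ neighbours in it. Consequently distinct
maximal cliques share at most $c$ vertices, and a clique with more than
$c$ vertices lies in a unique maximal clique. We use these facts without
further comment.

Let $\bar A$ be the adjacency matrix of the complement of $\Delta$. The
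projected vectors $g_y-g_x/d$, for $y\in\Delta$, have Gram matrix
\begin{equation}\label{eq:gram}
(d-1)I-\bar A+\frac{d-1}{d}\,J,
\end{equation}
so this matrix is positive semidefinite.

For disjoint vertex sets $X,Y$, let $e(X,Y)$ be the number of edges of
$\Gamma$ between them.

\begin{lemma}[Edges between two cliques]\label{lem:cross}
Let $K,K'$ be distinct maximal cliques of $\Delta$, with $|K\cap K'|=w$.
Let $X\subseteq K\setminus K'$ and $Y\subseteq K'\setminus K$ be nonempty,
with $c/|X|+c/|Y|\le1$. Then
\[
e(X,Y)\le(c-w)\,\frac{|X|\,|Y|}{|X|+|Y|}.
\]
\end{lemma}
\begin{proof}
Put $b=c-w$ and $e=e(X,Y)$. In this proof, degrees refer to the bipartite
graph between $X$ and $Y$. Suppose that $u\in X$ and $v\in Y$ are
nonadjacent. Their common neighbours include $K\cap K'$, the neighbours of
$u$ in $Y$, and the neighbours of $v$ in $X$. Hence
\begin{equation}\label{eq:degree-sum}
\deg u+\deg v\le b.
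\end{equation}
Let $p$ and $q$ be the largest degrees in $X$ and $Y$, respectively. Both
are at most $c$. We must show that $e/|X|+e/|Y|\le b$, which is clear if
$p+q\le b$.

Otherwise take $u\in X$ of degree $p$. Its neighbours in $Y$ have degree
at most $q$, and by~\eqref{eq:degree-sum} the other vertices of $Y$ have
degree at most $b-p$. This and the symmetric count give
\[
e\le(b-p)|Y|+p(p+q-b),\qquad e\le(b-q)|X|+q(p+q-b).
\]
Therefore
\[
\frac e{|Y|}+\frac e{|X|}
\le 2b-p-q+(p+q-b)\Bigl(\frac p{|Y|}+\frac q{|X|}\Bigr)\le b.
\qedhere
\]
\end{proof}

The Gram representation now reduces the possible overlap of two large
cliques from $c$, which is quadratic in $d$, to
\begin{equation}\label{eq:omega}
\omega=\lfloor5(d-1)/3\rfloor-1.
\end{equation}

\begin{proposition}[Small overlaps]\label{prop:overlap}
Let $K,K'$ be maximal cliques of $\Delta$ with $|K\setminus K'|>2c$ and
$|K'\setminus K|>2c$. Then $|K\cap K'|\le\omega$.
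\end{proposition}
\begin{proof}
Put $t=d-1$, so that $c=t^2+t-1$. Choose $X\subseteq K\setminus K'$ and
$Y\subseteq K'\setminus K$, each of size $a=2c+1$. Let
$Z=(K\cap K')\cup\{x\}$ and $j=|Z|$. Lemma~\ref{lem:cross} gives
$2e(X,Y)\le(c+1-j)a$. Thus
\[
\begin{gathered}
\norm{g_Z}^2=j(j+t),\qquad \ip{g_Z}{g_{X\cup Y}}=2aj,\\
\norm{g_{X\cup Y}}^2\le2a(a+t)+(c+1-j)a.
\end{gathered}
\]
After rearrangement, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:overlap}
a\,\frac{j-t}{j+t}\le t+\frac{c+1-j}{2}.
\end{equation}
The left side increases with $j$ and the right side decreases. If
$|K\cap K'|>\omega$, then $j\ge\lfloor5t/3\rfloor+1\ge(5t+1)/3$, so
\eqref{eq:overlap} also holds at $j=(5t+1)/3$. There it says
\[
6(2c+1)(2t+1)\le(8t+1)(3c+t+2).
\]
This simplifies to $t^2+4t-5\le0$, which is false for $t\ge2$.
\end{proof}

\section{A clique cover by exchange}\label{sec:cover}

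\subsection{Private cliques}
Let $\alpha=\alpha(x)$ be the independence number of $\Delta$, and let
$\{a_1,\ldots,a_\alpha\}$ be a coclique of that size.
Inclusion--exclusion for the sets $\Delta[a_i]$ gives the claw inequality
\begin{equation}\label{eq:claw}
j\ell-\binom j2c\le k\qquad(1\le j\le\alpha).
\end{equation}
Define
\[
C_i=\Delta\setminus\bigcup_{j\ne i}\Delta[a_j].
\]
This set contains $a_i$. It is a clique, because two nonadjacent vertices
in it could replace $a_i$ and enlarge the coclique. We call it the
\emph{private clique} of $a_i$. Counting inside $\Delta[a_i]$ gives
\begin{equation}\label{eq:private}
|C_i|\ge\ell-(\alpha-1)c.
\end{equation}
When the right side exceeds $c$, let $Q_i$ be the unique maximal clique of
$\Delta$ containing $C_i$. For $j\ne i$ we have
$Q_j\subseteq\Delta[a_j]$, and so $C_i\cap Q_j=\varnothing$. In
particular, the cliques $Q_i$ are distinct.

\begin{proposition}[Clique cover]\label{prop:cover}
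If $\ell>(\alpha+1)c$, then $\Delta=Q_1\cup\cdots\cup Q_\alpha$.
\end{proposition}
\begin{proof}
By~\eqref{eq:private}, every private clique of every maximum coclique has
more than $2c$ vertices. Replacing $a_i$ by any $a_i'\in C_i$ gives
another maximum coclique. We claim that this exchange changes none of the
cliques $Q_j$.

The set $C_i$ is unchanged, and hence so is $Q_i$. For $j\ne i$, the new
private clique of $a_j$ contains $C_j\setminus\Delta[a_i']$. Since
$a_i'\notin Q_j$, this vertex has at most $c$ neighbours in $C_j$. The new
private clique therefore shares more than $c$ vertices with $Q_j$, and the
maximal clique containing it is again $Q_j$.

Suppose that $z\in\Delta$ lies in no $Q_i$. Then $z$ has at most $c$
neighbours in each $Q_i$. For $i=1,\ldots,\alpha$ in turn, exchange $a_i$
for a vertex of its current private clique that is not adjacent to $z$.
This is possible because that clique lies in $Q_i$ and has more than $c$
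vertices. Adding $z$ to the final coclique contradicts the definition
of~$\alpha$.
\end{proof}

\subsection{The sizes of the covering cliques}
The bound~\eqref{eq:private} subtracts $c$ for each other member of the
coclique. Once a cover is available, Lemma~\ref{lem:cross} shows that only
a fraction of this amount is lost.

\begin{lemma}\label{lem:size}
Let $h\ge2$ and $0\le w<c$ be integers with $\ell>hc$. Suppose that
$\Delta$ is the union of at most $h+1$ distinct maximal cliques $Q_i$, any
two of which share at most $w$ vertices. Let $X_i$ consist of the vertices
that lie in $Q_i$ and in no other $Q_j$. Assume that these sets are
nonempty and that $c/|X_i|+c/|X_j|\le1$ for $i\ne j$. Define
\begin{equation}\label{eq:phi}
\Phi(m)=m+hw+h(c-w)\,\frac{k-m}{k+(h-1)m}.
\end{equation}
If $m_0\ge0$ and $\Phi(m_0)<\ell$, then $|X_i|>m_0$ for every~$i$.
\end{lemma}
\begin{proof}
It suffices to treat $m=|X_1|$. Partition $\Delta\setminus Q_1$ into sets
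$Y_j\subseteq Q_j$, where $j\ne1$. Necessarily $X_j\subseteq Y_j$. Write
$y_j=|Y_j|$ and $w_j=|Q_1\cap Q_j|$. Each vertex of $X_1$ has exactly
$\ell-|Q_1|$ neighbours in $\Delta\setminus Q_1$. By
Lemma~\ref{lem:cross},
\[
\ell-|Q_1|=\frac1m\sum_{j\ne1}e(X_1,Y_j)
\le\sum_{j\ne1}(c-w_j)\frac{y_j}{m+y_j}.
\]
Since $|Q_1|\le m+\sum_jw_j$ and $w_j\le w$, it follows that
\[
\ell\le m+\sum_{j\ne1}\Bigl(w+(c-w)\frac{y_j}{m+y_j}\Bigr).
\]
Add terms with $y_j=0$ until there are $h$ of them. The function
$y/(m+y)$ is increasing and concave, and $\sum_jy_j\le k-m$. Hence
$\ell\le\Phi(m)$.

The function $\Phi$ is convex on $[0,\infty)$, and $\Phi(0)=hc<\ell$.
Thus $\Phi<\ell$ throughout $[0,m_0]$, which forces $m>m_0$.
\end{proof}

\section{The lines are forced}\label{sec:lines}

In this section $4\le d\le14$ and $n\ge2d^3-4d^2+2=2(d-1)c$. In
particular,
\begin{equation}\label{eq:ell-large}
\ell>2(d-1)c\ge6c.
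\end{equation}
We need one numerical statement, which is proved in
Section~\ref{sec:numerical}.

\begin{lemma}\label{lem:numerical}
There is an integer $s$ with $d<s\le2d-3$ such that, for $h=s-1$,
\begin{align}
\varepsilon&:=(s+1)\ell-\binom{s+1}2c-k>0,\label{eq:epsilon}\\
\Psi&:=(2h+1)\omega+2h(c-\omega)\,
\frac{2k-\ell-\omega}{2k+(h-1)(\ell+\omega)}<\ell.\label{eq:psi}
\end{align}
\end{lemma}

Call a maximal clique of $\Gamma$ a \emph{line} if it has more than
$1+(\ell+\omega)/2$ vertices.

\begin{proposition}\label{prop:lines}
Every edge of $\Gamma$ lies in exactly one line. Each vertex $x$ lies on
exactly $\alpha(x)$ lines, and $\alpha(x)\le2d-3$.
\end{proposition}
\begin{proof}
Fix $x$. By~\eqref{eq:claw} and~\eqref{eq:epsilon} we have
$\alpha\le s\le2d-3$. Then~\eqref{eq:ell-large} gives $\ell>(s+1)c$, so
Proposition~\ref{prop:cover} covers $\Delta$ by $Q_1,\ldots,Q_\alpha$.
Each set $X_i$ of Lemma~\ref{lem:size} contains $C_i$ and so has more than
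$2c$ vertices. Proposition~\ref{prop:overlap} therefore gives
$|Q_i\cap Q_j|\le\omega$ for $i\ne j$.

Apply Lemma~\ref{lem:size} with $w=\omega$, $h=s-1$ and
$m_0=(\ell+\omega)/2$. Here $2\Phi(m_0)=\ell+\Psi<2\ell$. It follows that
every $Q_i\cup\{x\}$ is a line. These $\alpha$ lines contain all the edges
at~$x$.

Suppose that two distinct lines contain both $x$ and $y$. Deleting $x$
leaves distinct maximal cliques $K,K'$ of $\Delta$, both contained in
$\Delta[y]$. Hence
\[
|K\cap K'|\ge|K|+|K'|-\ell>\omega.
\]
On the other hand, $|K\setminus K'|$ and $|K'\setminus K|$ both exceed
$\ell/2-c>2c$. This contradicts Proposition~\ref{prop:overlap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $d\ge4$]
Choose $x$ with $\alpha=\alpha(x)$ as large as possible. By
Proposition~\ref{prop:lines}, the cliques $Q_i$ partition $\Delta$. Let
$y\in Q_i$ and $j\ne i$. Each of the at most $\alpha$ lines through $y$
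meets $Q_j\cup\{x\}$ at most once, and one of them meets it in $x$. Thus
$y$ has at most $\alpha-1$ neighbours in $Q_j$, and
$|Q_i|\ge\ell-(\alpha-1)^2$. Summing over $i$ and using
$k=d(\ell-\beta)$ gives
\begin{equation}\label{eq:final}
(\alpha-d)\ell+d\beta\le\alpha(\alpha-1)^2.
\end{equation}
If $\alpha=d+1$, this says $\ell\le4d^2-2d$, and $4d^2-2d<6c$ for $d\ge4$.
If $d+2\le\alpha\le2d-3$, it gives
\[
\ell<\frac{\alpha}{\alpha-d}\,(\alpha-1)^2
\le2(d+2)(d-2)^2<2(d-1)c.
\]
Both conclusions contradict~\eqref{eq:ell-large}.

Every vertex therefore lies on at most $d$ lines. These lines contain its
$d(n-1)$ neighbours and have at most $n$ vertices each. Hence every line
has exactly $n$ vertices, and Lemma~\ref{lem:net} applies.
\end{proof}

\section{The pentagon obstruction in deficiency three}\label{sec:three}

Now let $d=3$ and $n\ge22$, so that
\[
k=3n-3,\qquad \ell=n+1,\qquad c=5.
\]
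The claw inequality with $j=5$ would give $n\le21$, and with $j=4$ it
gives $n\le23$. Thus $\alpha\le4$, and $\alpha=4$ is possible only for
$n\in\{22,23\}$. If $\alpha\le3$, Proposition~\ref{prop:cover} applies.
Since cliques of $\Delta$ have at most $n-1$ vertices, we then have
$\alpha=3$, and $\Delta$ is partitioned into three cliques of size $n-1$.

In the next two subsections assume that $\alpha=4$. The private cliques
have at least $n-14\ge8$ vertices. The cliques $Q_1,\ldots,Q_4$ are
therefore defined, although Proposition~\ref{prop:cover} does not apply.

\subsection{The auxiliary graph}
Put
\[
R=\Delta\setminus(\Delta[a_3]\cup\Delta[a_4]),\qquad \rho=|R|,
\]
and let $H$ be the complement of the graph induced on $R$. In this
subsection, neighbours and degrees refer to $H$ unless $\Delta$ is
mentioned. The graph $H$ contains the edge $a_1a_2$. It has no triangle,
because $\alpha=4$. Moreover, $\rho\le k-2\ell+c=n$.

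Let $uv$ be an edge of $H$. Then $\{u,v,a_3,a_4\}$ is a maximum coclique
of $\Delta$, and the neighbours of $u$ in $H$ form the private clique of
$v$. Also $|\Delta[u]\cap R|\ge\ell-2c=n-9$. Therefore
\begin{equation}\label{eq:h-degree}
8\le n-14\le\deg u\le\rho-n+9\le9,
\qquad\text{and so}\qquad 21\le\rho\le23.
\end{equation}
A vertex of $R$ adjacent in $H$ to neither $u$ nor $v$ is a common
neighbour of $u$ and $v$ in $\Delta$. Consequently
\begin{equation}\label{eq:dominate}
\text{at most five vertices are adjacent to neither end of an edge.}
\end{equation}
In particular, $\deg u+\deg v\ge\rho-5$ for every edge $uv$.

\begin{proposition}[Pentagon obstruction]\label{prop:bipartite}
The graph $H$ is bipartite.
\end{proposition}
\begin{proof}
Otherwise let $Z$ be a shortest odd cycle, of length $g\ge5$. It is
induced. Every vertex has at most two neighbours on $Z$, since three
neighbours would cut $Z$ into arcs of length at least two, and an odd arc
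would close to a shorter odd cycle. Summing the degrees on $Z$ gives
$8g\le2\rho\le46$, so $g=5$. Write its vertices as $z_i$, with
$i\in\Z/5\Z$.

Let $r_0$ and $r_1$ count the vertices with no neighbour and with exactly
one neighbour on $Z$. Summing the degree bound over the five edges of $Z$
gives
\begin{equation}\label{eq:leftover}
2r_0+r_1=2\rho-\sum_i\deg z_i\le2\rho-\tfrac52(\rho-5)
=\tfrac12(25-\rho)\le2.
\end{equation}
Let $V_i$ be the set of common neighbours of $z_{i-1}$ and $z_{i+1}$.
These five sets partition the vertices with two neighbours on $Z$. As $H$
is triangle-free, edges among them join consecutive sets only.

We next assign the $r_1$ vertices to these classes. Let $y$ have $z_0$ as
its only neighbour on $Z$. It has no neighbour in $V_1\cup V_4$. Suppose
that it has neighbours $u_2\in V_2$ and $u_3\in V_3$, and consider the
eight distinct vertices
\[
z_0,\ldots,z_4,\ y,\ u_2,\ u_3.
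\]
An independent set of four of them would consist of $u_2$, $u_3$ and two
vertices of $Z$. This is impossible, because only $z_0$ is nonadjacent to
both $u_2$ and $u_3$. Each vertex of $H$ therefore has at most three
neighbours among the eight. But they carry the perfect matching $yz_0$,
$u_2z_1$, $u_3z_2$, $z_3z_4$. Summing degrees gives $4(\rho-5)\le3\rho$,
contrary to $\rho\ge21$.

Hence the neighbours of $y$ in $\bigcup_iV_i$ lie in $V_0\cup V_2$ or in
$V_0\cup V_3$. Assign $y$ to class $1$ in the first case, and otherwise to
class $4$. Treat the other vertices with one neighbour on $Z$ in the same
way, after rotating the indices. Let $U_i\supseteq V_i$ be the enlarged
classes and let $U$ be their union.

There is no edge between $U_i$ and $U_{i+2}$. Indeed, both ends of such an
edge would be assigned vertices, and neither would have a neighbour in
$V_i\cup V_{i+2}$. That set has at least $\deg z_{i+1}-r_1\ge6$ vertices,
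contrary to~\eqref{eq:dominate}.

No vertex of $U_i$ is adjacent to $z_{i+2}$ or $z_{i+3}$, so $|U_i|\le5$
by~\eqref{eq:dominate}. All neighbours of $z_{i+1}$ lie in
$U_i\cup U_{i+2}$, so $|U_i|+|U_{i+2}|\ge8$. Thus
\[
\delta_i:=5-|U_i|\in\{0,1,2\}.
\]

Put $\zeta=e^{2\pi\sqrt{-1}/5}$ and $\gamma=\cos(2\pi/5)$, so that
$0.309<\gamma<0.31$. Evaluate the Hermitian form of the
matrix~\eqref{eq:gram} at the vector equal to $\zeta^i$ on $U_i$ and to
zero elsewhere. If $U$ spans $E$ edges of $H$, positivity gives
\begin{equation}\label{eq:pentagon}
2\gamma E\le2|U|+\tfrac23\sigma^2,\qquad
\sigma=\Bigl|\sum_i|U_i|\zeta^i\Bigr|=\Bigl|\sum_i\delta_i\zeta^i\Bigr|.
\end{equation}

If $r_0=0$, then $|U|=\rho$ and $E\ge4\rho$. Also
$\sum_i\delta_i=25-\rho\le4$, and hence $\sum_i\delta_i^2\le8$. It follows
that
\[
\sigma^2\le(1-\gamma)\sum_i\delta_i^2
+\gamma\Bigl(\sum_i\delta_i\Bigr)^2\le8+8\gamma<11.
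\]
Now~\eqref{eq:pentagon} gives $(8\gamma-2)\rho<22/3$, whereas the left
side exceeds $0.47\cdot21>9$.

If $r_0=1$, equality holds throughout~\eqref{eq:leftover}. Then $\rho=21$,
$r_1=0$, and every $z_i$ has degree $8$. The equations
$|U_{i-1}|+|U_{i+1}|=8$ force $|U_i|=4$ for all $i$, so $\sigma=0$. The
vertex outside $U$ has degree at most $8$ by~\eqref{eq:h-degree}, and so
$2E\ge8\cdot20-8=152$. Then~\eqref{eq:pentagon} gives $152\gamma\le40$,
which is also false.
\end{proof}

\subsection{Four disjoint cliques}
\begin{proposition}\label{prop:four}
If $\alpha=4$, the cliques $Q_1,\ldots,Q_4$ partition $\Delta$, and each
has at least $15$ vertices.
\end{proposition}
\begin{proof}
The two sides of a bipartition of $H$ are cliques of $\Delta$. The
neighbourhoods of $a_2$ and $a_1$ in $H$ are $C_1$ and $C_2$, so one side
contains $C_1$ and the other contains $C_2$. Hence
$R\subseteq Q_1\cup Q_2$. The same argument applies to every pair of
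indices. Writing $\nu(y)$ for the number of sets $\Delta[a_i]$ that
contain $y$, we conclude that every vertex with $\nu(y)\le2$ is covered.
Moreover,
\[
\sum_{y\in\Delta}\frac{(\nu(y)-1)(\nu(y)-2)}2
\le6c-4\ell+k=23-n\le1.
\]
At most one vertex is therefore uncovered. Such a vertex would have at
most $4c=20$ neighbours in $\Delta$, whereas $\Delta$ is $n$-regular. Thus
the four cliques cover~$\Delta$.

We claim that $|Q_i\cup Q_j|>\ell$ for $i\ne j$. Suppose instead that
$S=Q_1\cup Q_2$ has at most $\ell$ vertices. Each vertex of $S$ then has
at least as many neighbours in $\Delta\setminus S$ as non-neighbours among
the other vertices of $S$. The graph $H$ has at least $(n-14)^2$ edges, as
one sees by counting those that meet $C_1$. Since $R\subseteq S$,
\[
e(S,\Delta\setminus S)\ge2(n-14)^2.
\]
On the other hand, $\Delta\setminus S$ splits into two cliques, whose
sizes $y_3,y_4$ have mean at least $n-2>\ell/2$. By concavity,
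\[
e(S,\Delta\setminus S)\le y_3(\ell-y_3)+y_4(\ell-y_4)\le6(n-2).
\]
These bounds give $128\le120$ for $n=22$ and $162\le126$ for $n=23$, which
proves the claim. The cliques are therefore disjoint, since a vertex $y$
common to $Q_i$ and $Q_j$ would have $Q_i\cup Q_j\subseteq\Delta[y]$.

We now know that $|Q_i|\ge8$ and $|Q_i|+|Q_j|\ge24$, and hence that
$5/|Q_i|+5/|Q_j|\le1$. Lemma~\ref{lem:size} applies with $h=3$ and $w=0$.
For $n=22$ and $n=23$, respectively,
\[
\Phi(14)=14+15\cdot\tfrac{49}{91}<23,\qquad
\Phi(14)=14+15\cdot\tfrac{52}{94}<24.
\]
In both cases $|Q_i|>14$.
\end{proof}

\subsection{Rank and connectivity}
\begin{proof}[Proof of Theorem~\ref{thm:main} for $d=3$]
Here call a maximal clique of $\Gamma$ a line if it has more than
$1+(\ell+c)/2=(n+8)/2$ vertices. Two distinct lines share at most one
vertex. Otherwise, deleting a common vertex $x$ would leave distinct
maximal cliques inside one set $\Delta[y]$, and they would share more than
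$c$ vertices.

If $\alpha(x)=3$, the edges at $x$ are covered by three lines of size $n$.
If $\alpha(x)=4$, then $n\le23$, and Proposition~\ref{prop:four} covers
them by four lines. Thus every edge lies in exactly one line, and the
vertex--line incidence matrix $B$ satisfies
\[
BB^{\mathsf T}=A+\operatorname{diag}(\alpha(x)).
\]
If $\alpha(x)=4$ for all $x$, this matrix is positive definite, so there
are at least $n^2$ lines. But every line has at least $16$ vertices, so
there are at most $4n^2/16$ lines. Hence some vertex has $\alpha(x)=3$.

Every neighbour $y$ of such a vertex lies on a line of size $n$. If
$\alpha(y)=4$, then $n\le23$, and Proposition~\ref{prop:four} gives
\[
3n-3\ge(n-1)+3\cdot15,
\]
which is false for these $n$. So $\alpha(y)=3$. Since $\Gamma$ is
connected, $\alpha=3$ at every vertex and all lines have size $n$.
Lemma~\ref{lem:net} completes the proof.
\end{proof}

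\section{Verification of the numerical conditions}\label{sec:numerical}

\begin{proof}[Proof of Lemma~\ref{lem:numerical}]
Take $s$ from Table~\ref{tab:numerical}. The table evaluates
\eqref{eq:epsilon} and~\eqref{eq:psi} at $n=2d^3-4d^2+2$. In each row
$\varepsilon>0$ and $\lceil\Psi\rceil<\ell$. For example, when $d=4$,
\[
\varepsilon=426-165-260=1,\qquad
\Psi=36+56\cdot\tfrac{445}{745}<70.
\]

\begin{table}[ht]
\centering
\caption{The numerical conditions at the threshold $n=2d^3-4d^2+2$.}
\label{tab:numerical}
\begin{tabular}{@{}rrrrrrrrr@{}}
\toprule
$d$ & $n$ & $c$ & $k$ & $s$ & $\omega$ & $\varepsilon$ &
$\lceil\Psi\rceil$ & $\ell$\\
\midrule
4 & 66 & 11 & 260 & 5 & 4 & 1 & 70 & 71\\
5 & 152 & 19 & 755 & 7 & 5 & 17 & 161 & 163\\
6 & 290 & 29 & 1734 & 8 & 7 & 3 & 286 & 309\\
7 & 492 & 41 & 3437 & 10 & 9 & 39 & 500 & 521\\
8 & 770 & 55 & 6152 & 12 & 10 & 101 & 785 & 811\\
9 & 1136 & 71 & 10215 & 14 & 12 & 195 & 1170 & 1191\\
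10 & 1602 & 89 & 16010 & 15 & 14 & 78 & 1587 & 1673\\
11 & 2180 & 109 & 23969 & 17 & 15 & 196 & 2166 & 2269\\
12 & 2882 & 131 & 34572 & 19 & 17 & 358 & 2886 & 2991\\
13 & 3720 & 155 & 48347 & 21 & 19 & 570 & 3746 & 3851\\
14 & 4706 & 181 & 65870 & 22 & 20 & 140 & 4601 & 4861\\
\bottomrule
\end{tabular}
\end{table}

It remains to show that both conditions persist when $n$ increases with
$d$ and $s$ fixed. The slope of $\varepsilon$ is $s+1-d>0$. For $\Psi$,
put $\xi=2k/(\ell+\omega)>1$, so that
\[
\Psi=(2h+1)\omega+2h(c-\omega)\,\frac{\xi-1}{\xi+h-1}.
\]
Since $\beta+\omega\le c$, we have
\[
0\le\frac{\partial\Psi}{\partial\xi}
=\frac{2h^2(c-\omega)}{(\xi+h-1)^2}\le2c,\qquad
0\le\frac{\partial\xi}{\partial n}
=\frac{2d(\beta+\omega)}{(\ell+\omega)^2}\le\frac{2dc}{\ell^2}.
\]
By~\eqref{eq:ell-large}, the derivative of $\Psi$ with respect to $n$ is
less than $d/(d-1)^2<1$. The derivative of $\ell$ is $1$, so $\ell-\Psi$
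increases.
\end{proof}

\section{Conclusion}

Completion does not require the claw inequality to give the correct number
of lines through a point. It is enough that a maximum local coclique
determines a cover by cliques. The Gram matrix keeps these cliques nearly
disjoint, and the edges between them are too few for any of them to be
small. This lowers Bruck's thresholds for deficiencies three and four and
gives the bounds of Corollary~\ref{cor:mols}.

In deficiency three the argument stops at $n=21$, where a local coclique
of size five becomes numerically possible. It leaves the graphs with
$17\le n\le21$ undecided, and it gives no new bound for $N(14)$ or
$N(21)$.

\end{document}
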